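\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\langle\varepsilon|}
\newcommand{\om}{|\omega\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Maximal commutative subalgebras for the quantized $n\times n$ Sklyanin bracket and deformations of integrable models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small For the $n\times n$ Sklyanin bracket and its quantization, the truncated Yangian, we attach a commutative subalgebra to every difference operator $f$ in an infinite-dimensional space. The generators are the coefficients of the remainder of $f$ after division by the maximal minors of a rectangular matrix. They are polynomial and form a complete set of integrals. For $n\ge3$ the subalgebras are maximal commutative and determine $f$ up to trivial changes. The Bethe subalgebras occur in the lowest degree, and the case $n=2$ contains a quantization of the Sokolov--Tsiganov hierarchy. Deformations of the quantum Toda lattice and of the $gl_n$ spin chain are written out.}

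\section{Introduction}

Fix $n\ge2$, $N\ge1$ and $\kappa\in\C$, and take an $n\times n$ matrix
\begin{equation}\label{T}
T(u)=\mathrm{diag}(1,\dots,1,\kappa)\,u^N+T^{(1)}u^{N-1}+\dots+T^{(N)} .
\end{equation}
Let $\fA$ be the $\C[\hbar]$-algebra generated by the entries of the $T^{(r)}$ with the relations
\begin{equation}\label{RTT}
R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v),\qquad R(x)=1-\frac{\hbar P}{x},
\end{equation}
where $P$ is the permutation. Denote by $\fA_0$ and $\fA_1$ its specializations at $\hbar=0$ and $\hbar=1$. The first is a polynomial algebra with the Sklyanin bracket
\begin{equation}\label{br}
\{T_{ij}(u),T_{kl}(v)\}=\frac{T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u)}{u-v}.
\end{equation}
Its generic symplectic leaves have dimension $2g$, where
\[
g=N\,n(n-1)/2 .
\]
For $\kappa=1$ the algebra $\fA_1$ is the Yangian of $gl_n$ of level $N$. If also $N=1$, it is $U(gl_n)$.

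The standard complete commutative subalgebras are the Bethe subalgebras \cite{NO}, which depend on a constant twist matrix. Sokolov and Tsiganov \cite{ST} showed that for $n=2$ the Poisson algebra $\fA_0$ has a hierarchy of further ones, with polynomial generators of arbitrarily high degree. Their twist is polynomial in $u$ and has one dynamical entry. The integrals are polynomial because they come from division by the monic polynomial $T_{11}(u)$, and they commute by St\"ackel's argument. The same division underlies Vanhaecke's systems on symmetric products of curves \cite{Van}; see also \cite{BM}.

St\"ackel's argument was quantized by Enriquez and Rubtsov \cite{ER} and by Babelon and Talon \cite{BT}. Their Hamiltonians lie in a skew field generated by commuting copies of one algebra, so this does not by itself produce elements of $\fA$. For $n>2$ the classical separated variables are the common zeros of $n$ minors \cite{Skl,Ge}, and they relate the leaves to Hilbert schemes of points \cite{HM}. Chervov and Falqui \cite{CF} proposed a conjectural quantum version based on Manin matrices.

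We use the same minors, but we divide by them instead of solving for their zeros. For every difference operator $f$ in an infinite-dimensional space $\cF$ the remainder has $g$ coefficients $I_k(f)\in\fA$. The results are as follows.
\begin{itemize}
\item The $I_k(f)$ commute, for all $n$, $N$ and $f$ (Theorem 1).
\item Unless $f$ lies in a certain $g$-dimensional subspace $V$, they are algebraically independent. For $n\ge3$, and under a mild condition for $n=2$, they generate with the quantum determinant a maximal commutative subalgebra (Theorem 2).
\item For $n\ge3$ these subalgebras are parametrized bijectively by the infinite-dimensional projective space $\mathbb P(\cF/V)$ (Theorem 3).
\end{itemize}
The main theorem of \cite{ST} is the case where $n=2$, $\hbar=0$ and $f$ is linear in the two shift generators of $\cF$. For $n\ge3$ we know of no earlier construction of these subalgebras, classical or quantum, beyond the Bethe case. The key step is an exchange relation for the minors (Lemma 3).

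Here is one of the simplest examples. In $U(gl_3)$, with $[E_{ij},E_{kl}]=\hbar(\delta_{kj}E_{il}-\delta_{il}E_{kj})$, put
\[
s=E_{11}+E_{22}-\hbar,\qquad \Delta=E_{11}(E_{22}-\hbar)-E_{21}E_{12},\qquad \Gamma=E_{11}E_{32}-E_{31}E_{12}.
\]
The operator $f=u^3$ gives the commuting elements
\begin{equation}\label{gl3}
s^2-\Delta-E_{32}E_{12},\qquad (s+E_{11}-\hbar)E_{12},\qquad \Delta s-\Gamma E_{12}.
\end{equation}
With the centre they generate a maximal commutative subalgebra. Their degrees are $2,2,3$, whereas a regular shift of argument subalgebra has noncentral generators of degrees $1,1,2$.

Section 4 contains deformations of the quantum Toda lattice and of the $gl_n$ spin chain.

\section{Properties of the quantized Sklyanin bracket}

The algebra $\fA$ is graded by $\deg\hbar=1$, $\deg T^{(r)}_{ij}=r$. Ordered monomials in the $T^{(r)}_{ij}$ form a $\C[\hbar]$-basis. For $\hbar=\kappa=1$ this is \cite[Theorem 3.1, Corollary 3.3]{BK}. In general, regard $\kappa$ as an indeterminate. Ordered monomials span by (\ref{RTT}). The coefficients of a linear relation among them vanish whenever $\hbar\kappa\neq0$, because rescaling $u$ and the last column of $T$ reduces this case to $\hbar=\kappa=1$. So the relation is trivial, and the basis survives every specialization. In particular $\fA_1$ is filtered and $\mathrm{gr}\,\fA_1=\fA_0$.

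The coefficients $d_r$ of the quantum determinant
\[
d(u)=\sum_{\pi\in S_n}\mathrm{sgn}\,\pi\;T_{\pi(1)1}(u)\cdots T_{\pi(n)n}(u-(n-1)\hbar)=\kappa u^{nN}+\sum_{r=1}^{nN}d_ru^{nN-r}
\]
are central. This is standard for $\hbar=\kappa=1$ \cite[Ch.~1]{Mo} and extends in the same way.

We need the fusion formulas from \cite[Ch.~1]{Mo}. Call a \emph{string} an ordered set of copies of $\C^n$ whose spectral parameters decrease by $\hbar$ at each step. For a string $A$ with parameters $u_a$, let $\Lambda_A$ be the antisymmetrizing projector and $T_A$ the ordered product of the $T_a(u_a)$. For a second string $B$ with parameters $v_b$ put
\[
R_{A,B}=\prod_{a\in A}^{\longrightarrow}\ \prod_{b\in B}^{\longleftarrow}R_{ab}(u_a-v_b).
\]
The superscript $\op$ reverses the order of all factors. Then
\begin{gather}
R_{A,B}T_AT_B=T_BT_AR_{A,B},\label{F1}\\
\Lambda_AT_A=T_A^{\op}\Lambda_A,\qquad \Lambda_A\Lambda_BR_{A,B}=R^{\op}_{A,B}\Lambda_A\Lambda_B,\label{F2}\\
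\Lambda_AR_{A,b}=\Lambda_A\Bigl(1-\frac{\hbar\sum_aP_{ab}}{u_{\rm last}-v_b}\Bigr),\qquad
\Lambda_BR_{a,B}=\Lambda_B\Bigl(1-\frac{\hbar\sum_bP_{ab}}{u_a-v_{\rm first}}\Bigr).\label{F3}
\end{gather}
If the length of the string equals the dimension of the spaces, the sums in (\ref{F3}) may be replaced by $1$. The formulas involving only $R$ also hold on the subspace $W$ spanned by the first $n-1$ basis vectors $\xi_1,\dots,\xi_{n-1}$ of $\C^n$.

Let $\cD$ be the ring of polynomials in $u$ and $\tau$ over $\fA$, where $u,\tau$ commute with $\fA$ and
\[
\tau u=(u+\hbar)\tau .
\]
Let $K$ be the matrix with $K_{j+1,j}=1$ and all other entries zero, and put $M(u)=T(u)-K\tau$. The maximal minors of the first $n-1$ columns of $M$ are
\begin{equation}\label{m}
m_i=\sum_{\pi\in S_n,\ \pi(n)=i}\mathrm{sgn}\,\pi\;M_{\pi(1)1}(u)\cdots M_{\pi(n-1),n-1}(u-(n-2)\hbar).
\end{equation}
They generate a right ideal $J=\sum_im_i\cD$.

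\head{Example 1.} For $n=3$, $N=1$, $\kappa=1$ and $T(u)=u+E$ we have
\begin{align*}
m_1&=\tau^2-(E_{21}+E_{32})\tau-E_{31}u+E_{21}E_{32}-E_{31}(E_{22}-\hbar),\\
m_2&=\tau u+(E_{11}-\hbar)\tau-E_{32}u-\Gamma,\\
m_3&=u^2+su+E_{12}\tau+\Delta .
\end{align*}

By (\ref{F2}), the matrix $L=T(u)\tau^{-1}-K$ satisfies $\Lambda_{12}L_1L_2=\Lambda_{12}L_1L_2\Lambda_{12}$; it is a Manin matrix \cite{CF}. So its column determinants are antisymmetric in the columns. A determinant with a repeated column vanishes, which gives
\begin{equation}\label{syz}
mG=0,\qquad m=(m_1,\dots,m_n),
\end{equation}
where $G$ consists of the first $n-1$ columns of $M(u-(n-1)\hbar)$. Expanding (\ref{m}) and using the same antisymmetry, we get
\begin{equation}\label{exp}
m=\sum_{k=0}^{n-1}c_k\,\eps T_AK_{A'}\om\,\tau^{n-1-k},\qquad c_k=(-1)^{n-1-k}\binom{n-1}{k}.
\end{equation}
Here $A$ is a string of length $k$ starting at $u$, the set $A'$ consists of $n-1-k$ further spaces, and $K_{A'}=\prod_{a'\in A'}K_{a'}$. The vector $\om$ is the antisymmetric projection of $\xi_1\otimes\dots\otimes\xi_{n-1}$. The covector $\eps$ is the volume form on $A$, $A'$ and one more space $a$, which carries the index of $m$.

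Give $u$ weight $1$, $\tau$ weight $N$, and the elements of $\fA$ weight $0$. Let $V$ be the complex span of the monomials $\tau^ju^i$ of weight less than $N(n-1)$. There are $g$ of them, and we denote them by $e_1=1,e_2,\dots,e_g$.

\head{Lemma 1.} \emph{We have $\cD=(V\otimes\fA)\oplus J$, and every solution $r\in\cD^n$ of $mr=0$ lies in $G\cD^{n-1}$. The same holds over $\fA_0$, and over $\C$ after evaluation at any numerical matrix $T$.}

\head{Proof.} Modulo terms of lower weight, $u$ and $\tau$ commute. The leading term of $m_i$ is $\tau^{n-i}u^{N(i-1)}$. Every monomial of weight at least $N(n-1)$ is divisible by one of these, so $\cD=V\otimes\fA+J$ by induction on the weight.

The relations among the leading monomials are generated by the vectors $u^N\xi_j-\tau\xi_{j+1}$, which are the leading terms of the columns of $G$. Suppose that $mr\in V\otimes\fA$ and $r\ne0$. Then the leading terms cancel, so we can lower the weight of $r$ by subtracting an element of $G\cD^{n-1}$. By (\ref{syz}) this does not change $mr$. Repeating, we find $r\in G\cD^{n-1}$ and $mr=0$. \hfill$\square$

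\medskip
Let $X\cong\C^{n^2N}$ be the space of numerical matrices (\ref{T}). Write $T^\circ$ for the first $n-1$ columns of $T$; they contain $2g$ coordinates. By Lemma 1 the equations $m_i=0$ define a subscheme $Z\subset\C^2$ of length $g$, on which $e_1,\dots,e_g$ form a basis of functions. Part (a) of the next lemma is the Hilbert--Burch chart of Ellingsrud and Str{\o}mme \cite{ES}; see \cite{MPS} for its use in Poisson geometry.

\head{Lemma 2.} \emph{(a) The map $T^\circ\mapsto Z$ is an injective birational morphism to $\mathrm{Hilb}^g(\C^2)$.}

\emph{(b) Fix $T^\circ$. If $Z$ does not meet the line $\tau=0$, each value of $(d_1,\dots,d_{nN})$ comes from exactly one last column. If $Z$ meets this line in one reduced point, each value comes from a family of last columns of dimension at most one.}

\head{Proof.} (a) The ideal determines each $m_i$, because $m_i$ differs from its leading monomial by an element of $V$. If two matrices have the same minors, the differences of their columns solve $mr=0$ and have weight less than $N$. They vanish by Lemma 1. So the map is injective. The Hilbert scheme is smooth and irreducible of dimension $2g$ \cite{Fo}, so the map is birational.

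(b) We have $d(u)=\sum_im_i(u,0)T_{in}(u)$. Let $t(u)$ be the difference of two last columns with the same $d$. It has degree less than $N$ and is a combination of the columns of $T^\circ$ over $\C(u)$.

In the first case the $m_i(u,0)$ are coprime, so $t=T^\circ p$ with a polynomial vector $p$. Comparing degrees gives $t=0$. An injective affine map between two spaces of dimension $nN$ is bijective.

In the second case the greatest common divisor of the $m_i(u,0)$ is $u-\lambda$, so $(u-\lambda)t=T^\circ p$ with $p$ polynomial. Then $p$ is constant and lies in the one-dimensional kernel of $T^\circ(\lambda)$. \hfill$\square$

\medskip
Thus a generic $T\in X$ has birational coordinates $d_1,\dots,d_{nN}$ and $g$ unordered points $(\lambda_\alpha,\mu_\alpha)$ of $Z$. The $\lambda_\alpha$ are distinct, the $\mu_\alpha$ are nonzero, and the matrix
\[
{\bf S}=\bigl(e_k(\lambda_\alpha,\mu_\alpha)\bigr)
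\]
is invertible. These points are Sklyanin's separated variables.

Now take a second pair $v,\sigma$ with $\sigma v=(v+\hbar)\sigma$, commuting with $u$, $\tau$ and $\fA$. A bar denotes the substitution $(u,\tau)\to(v,\sigma)$. Let $\cD_2$ be the ring generated by $\fA$ and both pairs, with $\tau$, $\sigma$ and all
\[
x_j=u-v+j\hbar,\qquad j\in\mathbb Z,
\]
inverted. It has no $\hbar$-torsion, and $\cD_2/\hbar\cD_2=\fA_0[u,v,\tau^{\pm1},\sigma^{\pm1},(u-v)^{-1}]$.

\head{Lemma 3.} \emph{For all $i,j$ there is a relation $\sum_p\bar m_pU_p=\sum_pm_pU'_p$ in $\cD_2$ with}
\[
U_p\equiv\delta_{pj}\,m_i,\qquad U'_p\equiv\delta_{pi}\,\bar m_j\pmod\hbar .
\]

\head{Proof.} Fix $0\le k,l\le n-1$. Take strings $(A,a,A')$ and $(B,b,B')$ of length $n$ starting at $u$ and $v$, where $a,b$ are single spaces, $|A|=k$ and $|B|=l$. Put $\hat A=(A,a)$ and $\hat B=(B,b)$. Let $\eps$ and $\om$ now denote products of two copies, one for each string, as in (\ref{exp}). For an operator $Y$ on the spaces $A,a,B,b$ set
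\[
\langle Y\rangle=\eps\,Y\,K_{A'}K_{B'}\om .
\]
This is a covector on the spaces $a$ and $b$.

Apply (\ref{F3}) to $R_{(\hat A,A'),\hat B}$ and to $R_{A',(\hat B,B')}$. Since $1-\hbar/x_j=x_{j-1}/x_j$, the scalar factors telescope:
\begin{equation}\label{left}
\eps R_{\hat A,\hat B}R_{A',\hat B}=\frac{x_{-n}}{x_{l-n+1}}\eps,\qquad
\eps R_{A',B'}R_{A',\hat B}=\frac{x_{-n}}{x_{-k-1}}\eps .
\end{equation}
Next raise the parameters of $A'$ and $B'$ by $\hbar$. This does not change $R_{A',B'}$, and it makes $(A,A')$ and $(B,B')$ strings of length $n-1=\dim W$. Formulas (\ref{F2}) and (\ref{F3}) on $W$ give
\begin{equation}\label{right}
R^{\op}_{A',B}R^{\op}_{A,B}\om=\frac{x_{1-n}}{x_{l-n+1}}\om,\qquad
R^{\op}_{A',B}R^{\op}_{A',B'}\om=\frac{x_{1-n}}{x_{-k}}\om .
\end{equation}
Eliminating the common factors in (\ref{left}) and (\ref{right}), we get
\[
\eps R_{\hat A,\hat B}=\frac{x_{-k-1}}{x_{l-n+1}}\eps R_{A',B'},\qquad
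R^{\op}_{A',B'}\om=\frac{x_{l-n+1}}{x_{-k}}R^{\op}_{A,B}\om .
\]
The operator $R_{A',B'}$ commutes with $Y$ and with $K_{A'}K_{B'}$. Between $\eps$ and $\om$ it can be replaced by $R^{\op}_{A',B'}$, by (\ref{F2}). Hence for every $Y$
\begin{equation}\label{transfer}
\langle R_{\hat A,\hat B}\,Y\rangle=\Bigl(1-\frac{\hbar}{x_{-k}}\Bigr)\langle Y R^{\op}_{A,B}\rangle .
\end{equation}

Take $Y=R_{a,B}^{-1}T_AT_B(R^{\op}_{A,B})^{-1}$. Since $R_{\hat A,\hat B}=R_{A,b}R_{a,b}R_{A,B}R_{a,B}$, relation (\ref{F1}) turns the left side of (\ref{transfer}) into
\[
\bigl\langle R_{A,b}R_{a,b}T_BT_A\,R_{A,B}(R^{\op}_{A,B})^{-1}\bigr\rangle .
\]
The last two factors can be dropped. Indeed, by (\ref{F2}) the projector $\Lambda=\Lambda_A\Lambda_B$ can be taken from $\eps$ and inserted after $T_BT_A$. Also by (\ref{F2}), the operator $R^{\op}_{A,B}$ preserves the image of $\Lambda$, and so does its inverse. Therefore $\Lambda R_{A,B}(R^{\op}_{A,B})^{-1}\om=\om$. We have proved
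\begin{equation}\label{kl}
\langle T_B\,R_{A,b}R_{a,b}T_A\rangle=\Bigl(1-\frac{\hbar}{x_{-k}}\Bigr)\langle T_A\,R_{a,B}^{-1}T_B\rangle .
\end{equation}

Multiply (\ref{kl}) on the right by $c_kc_l\tau^{-k}\sigma^{-l}$ and sum over $k,l$. On the left, the $R$-matrices depend on $v$ and $l$ only through the parameter $v-l\hbar$ of $b$. Moving $\sigma^{-l}$ past them removes the dependence on $l$. On the right, the scalar factor and $R_{a,B}$ depend on $u$ and $k$ only through $u-k\hbar$, and we move $\tau^{-k}$ past them. By (\ref{exp}) the sums factor:
\begin{multline*}
\bar m\,\sigma^{1-n}\sum_kc_k\eps R_{A,b}R_{a,b}T_AK_{A'}\om\tau^{-k}\\
=m\,\tau^{1-n}\Bigl(1-\frac{\hbar}{x_0}\Bigr)\sum_lc_l\eps R_{a,B}^{-1}T_BK_{B'}\om\sigma^{-l}.
\end{multline*}
Here $\eps$ and $\om$ refer to one string again. On the left $b$ has parameter $v$, and on the right $a$ has parameter $u$. All the $R$-matrices and their inverses have entries in $\cD_2$ and equal $1$ modulo $\hbar$. So the two sums reduce modulo $\hbar$ to $m\tau^{1-n}$ and $\bar m\sigma^{1-n}$. It remains to multiply on the right by $\tau^{n-1}\sigma^{n-1}$ and take the component $(i,j)$. \hfill$\square$

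\section{A construction of maximal commutative subalgebras}

Put $y=d(u)\tau^{-1}$. Let $\cF\subset\cD[\tau^{-1}]$ be the complex vector space with basis
\[
\tau^ju^i\quad(i,j\ge0),\qquad y^ju^i\quad(i\ge0,\ j\ge1).
\]
Its elements commute with $\fA$. Extend the grading of $\fA$ by $\deg u=1$ and $\deg\tau=N$. Then $y$ and all $m_i$ are homogeneous of degree $N(n-1)$, and $V$ is the part of $\cF$ of lower degree. We write $\equiv$ for congruence modulo the right ideal $J[\tau^{-1}]$ of $\cD[\tau^{-1}]$.

\head{Lemma 4.} \emph{For each $f\in\cF$ there are unique $I_1(f),\dots,I_g(f)\in\fA$ such that}
\begin{equation}\label{main}
f\equiv\sum_{k=1}^ge_k\,I_k(f).
\end{equation}
\emph{They are linear in $f$. If $f$ is homogeneous, $I_k(f)$ is homogeneous of degree $\deg f-\deg e_k$.}

\head{Proof.} The terms of $\sum_im_iT_{in}(u-(n-1)\hbar)$ that are free of $\tau$ add up to $d(u)$. Hence $y\equiv r$ for some $r\in\cD$. Write any $p\in\cD$ as $p_0(u)+p_1\tau$, with $p_0\in\fA[u]$ and $p_1\in\cD$. Then
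\[
py=y\,p_0(u+\hbar)+p_1d(u+\hbar)\equiv r\,p_0(u+\hbar)+p_1d(u+\hbar)\in\cD .
\]
By induction every $f\in\cF$ is congruent to an element of $\cD$, and Lemma 1 gives (\ref{main}).

For uniqueness, let $x\in V\otimes\fA$ be nonzero with $x\tau^j\in J$. By Lemma 1 the module $\cD/J$ has no $\hbar$-torsion, so we may assume that $x$ is not divisible by $\hbar$. Modulo $\hbar$, the element $x$ vanishes at all the points $(\lambda_\alpha,\mu_\alpha)$ of a generic $T$. This contradicts the invertibility of $\bf S$. Linearity and homogeneity follow from uniqueness. \hfill$\square$

\head{Example 1 (continuation).} Reducing $u^2\cdot u$ by $m_3$, and the result by $m_3$ and $m_2$, we obtain
\[
u^3\equiv u\,(s^2-\Delta-E_{32}E_{12})+\tau\,(s+E_{11}-\hbar)E_{12}+\Delta s-\Gamma E_{12}.
\]
The coefficients are the elements (\ref{gl3}).

\head{Theorem 1.} \emph{For every $f\in\cF$ the elements $I_1(f),\dots,I_g(f)$ commute in $\fA$. Their classical limits are therefore in involution for the bracket (\ref{br}).}

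\head{Proof.} Let $\cJ\subset\cD_2$ be the right ideal generated by all $m_i$ and $\bar m_j$. We first show that
\begin{equation}\label{flat}
\hbar x\in\cJ\quad\Longrightarrow\quad x\in\cJ .
\end{equation}

In the commutative ring $\fA_0[u,\tau,v,\sigma]$, the solutions $(r,r')$ of $mr+\bar mr'=0$ are generated by the columns of $G$, the columns of $\bar G$, and the trivial relations $m_i\bar m_j-\bar m_jm_i=0$. To see this, note that the quotient of the ring by $(m_1,\dots,m_n)$ is free over $\fA_0[v,\sigma]$ by Lemma 1. By the second part of that lemma, $r'$ is a combination of the columns of $\bar G$ modulo $(m_1,\dots,m_n)$. So the last two types of relations reduce us to $r'=0$, and then $r$ is a combination of the columns of $G$. Localization is exact, so the same relations generate over $\cD_2/\hbar\cD_2$.

Each of these generators lifts to an exact relation in $\cD_2$, by (\ref{syz}) and Lemma 3. If $\hbar x=mr+\bar mr'$, we can therefore subtract an exact relation from $(r,r')$ to make it divisible by $\hbar$. Cancelling $\hbar$ proves (\ref{flat}).

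Write $I_k=I_k(f)$. The operators $f$ and $\bar f$ commute with each other and with $\fA$. Since $\cJ$ is a right ideal, modulo $\cJ$ we have
\[
f\bar f\equiv\sum_ke_kI_k\,\bar f=\bar f\sum_ke_kI_k\equiv\sum_{k,l}e_k\bar e_l\,I_lI_k .
\]
In the same way $\bar ff\equiv\sum_{k,l}e_k\bar e_l\,I_kI_l$. Hence $\sum_{k,l}e_k\bar e_l\,[I_k,I_l]\in\cJ$.

Suppose that some commutator is nonzero. Write $[I_k,I_l]=\hbar^jz_{kl}$, where the $z_{kl}=-z_{lk}$ are not all divisible by $\hbar$. By (\ref{flat}), $\sum e_k\bar e_lz_{kl}\in\cJ$. Put $\hbar=0$ and evaluate at a generic $T\in X$ and at two different points of $Z$. This gives
\[
\sum_{k,l}e_k(\lambda_\alpha,\mu_\alpha)\,e_l(\lambda_\beta,\mu_\beta)\,z_{kl}(T)=0
\]
for $\alpha\ne\beta$. For $\alpha=\beta$ the same equality holds by antisymmetry. As $\bf S$ is invertible, all $z_{kl}$ vanish modulo $\hbar$, a contradiction. \hfill$\square$

\medskip
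For a numerical polynomial $d$, let $f_d(u,\tau)$ be the Laurent polynomial obtained from $f$ by putting $\hbar=0$ and $y=d(u)/\tau$. If $d\neq0$, the map $f\mapsto f_d$ is injective.

\head{Corollary 1.} \emph{For every $f$ the classical integrals satisfy separated equations in the same variables:}
\begin{equation}\label{sep}
f_d(\lambda_\alpha,\mu_\alpha)=\sum_kI_k(f)\,e_k(\lambda_\alpha,\mu_\alpha),\qquad\alpha=1,\dots,g .
\end{equation}

This is (\ref{main}) evaluated on $Z$.

Let $\fB_0(f)\subset\fA_0$ and $\fB_1(f)\subset\fA_1$ be the subalgebras generated by all $I_k(f)$ and $d_r$. Let $f^+$ be the homogeneous component of $f$ of highest degree.

\head{Theorem 2.} \emph{Let $f\in\cF\setminus V$.}

\emph{(a) The $g+nN$ elements $I_k(f)$, $d_r$ are algebraically independent in $\fA_0$ and in $\fA_1$, and $\mathrm{gr}\,\fB_1(f)=\fB_0(f^+)$.}

\emph{(b) Suppose that $n\ge3$, or that $n=2$, $N\ge2$ and $f^+\notin\C[u]$. Then $\fB_0(f)$ is a maximal Poisson-commutative subalgebra of $\fA_0$, and $\fB_1(f)$ is a maximal commutative subalgebra of $\fA_1$.}

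\head{Proof.} (a) Consider $\Phi=(I,d):X\to\C^{g+nN}$. For $d\ne0$ and $c\in\C^g$ the equation $f_d=\sum c_ke_k$ is nontrivial. It defines a curve $C_{c,d}\subset\C\times\C^*$, possibly empty. In the birational coordinates of Lemma 2, equations (\ref{sep}) say that the fibre of $\Phi$ over $(c,d)$ is an open subset of the $g$-th symmetric power of $C_{c,d}$. So generic fibres have dimension at most $g$. Since $\dim X=2g+nN$, the map $\Phi$ is dominant, which is the classical assertion.

We also have $f^+\notin V$. The symbols of the quantum generators are thus the algebraically independent classical elements $I_k(f^+)$, $d_r$. This gives the other assertions.

(b) Let $h\in\fA_0$ be in involution with all $I_k(f)$. We show in three steps that $h\in\fB_0(f)$.

\emph{Step 1.} Take a diagonal $T\in X$ with pairwise coprime diagonal entries. At this point (\ref{br}) pairs the coefficients of $T_{ij}$ only with those of $T_{ji}$. For $i\neq j$ the pairing is the $N\times N$ B\'ezout matrix of $T_{ii}$ and $T_{jj}$, which is nondegenerate. So the generic rank of the bracket is at least $2g$, and a Poisson-commutative subalgebra has transcendence degree at most $g+nN$. By (a), $h$ is algebraic over $\C(I,d)$.

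\emph{Step 2.} For $d\neq0$ the map $(e_2,\dots,e_g,f_d)$ on $\C\times\C^*$ has two-dimensional image. Indeed, $u,\tau\in V$ if $n\ge3$, while in the other case $u\in V$ and $f_d$ depends on $\tau$. By Bertini's theorem \cite[Theorem 3.3.1]{La}, the preimage $C_{c,d}$ of a generic hyperplane is irreducible. Hence the generic fibre in the birational model is irreducible. The function $h$ takes finitely many values on it, so it is constant there. Thus $h=Q_1(I,d)/Q_2(I,d)$ with coprime polynomials $Q_1,Q_2$.

\emph{Step 3.} Suppose that $Q_2$ is not constant. Then $Q_2(I,d)$ vanishes on a hypersurface in $X$, which $\Phi$ maps into the set $Q_1=Q_2=0$ of codimension at least two. The fibres of $\Phi$ on this hypersurface have dimension at least $g+1$ at every point. We get a contradiction by showing that, outside a subset of $X$ of codimension two, the fibres have dimension at most $g$.

The subschemes of $\C^2$ of length $\ell$ supported at a given point form a variety of dimension $\ell-1$ \cite{Br}. So those supported on a given curve form a set of dimension at most $\ell$. Consequently, by Lemma 2(a), the matrices $T$ for which the part of $Z$ supported on $\tau=0$ has length at least two form a set of codimension at least two. The set $d=0$ is empty if $\kappa\ne0$. If $\kappa=0$, it is a proper subvariety of the hyperplane $d_1=T^{(1)}_{nn}=0$. Remove both sets and fix $(c,d)$. Two cases remain.
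\begin{itemize}
\item The scheme $Z$ does not meet $\tau=0$. Then it is supported on $C_{c,d}$, and it determines $T$ by Lemma 2. This gives dimension at most $g$.
\item The scheme $Z$ consists of a reduced point $(\lambda,0)$ and a subscheme of length $g-1$ supported on $C_{c,d}$. Then $d(\lambda)=0$, which leaves finitely many values of $\lambda$. By Lemma 2(b) the dimension is at most $(g-1)+1$.
\end{itemize}
So $Q_2$ is constant and $h\in\fB_0(f)$.

Finally, let $h\in\fA_1$ commute with $\fB_1(f)$. Its symbol is in involution with $\fB_0(f^+)$, so it lies in $\fB_0(f^+)=\mathrm{gr}\,\fB_1(f)$. Subtracting an element of $\fB_1(f)$ lowers the degree of $h$, and induction completes the proof. \hfill$\square$

\medskip
Some restriction is needed for $n=2$. If $N=1$ and $f=\tau^2$, the only integral is $(T_{21}^{(1)})^2$, and the subalgebra is not maximal.

\head{Theorem 3.} \emph{Let $n\ge3$ and $f,f'\in\cF\setminus V$. Each of the equalities $\fB_0(f')=\fB_0(f)$ and $\fB_1(f')=\fB_1(f)$ is equivalent to $f'\in\C f+V$.}

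\head{Proof.} The condition is sufficient, because $I_k$ is linear and takes scalar values on $V$.

Suppose that $\fB_0(f')\subset\fB_0(f)$. By maximality the two subalgebras are equal, so the two maps $\Phi$ have the same generic fibres. Hence the corresponding curves in $\C\times\C^*$ coincide. They are reduced and irreducible by Bertini's theorem, so their equations differ by a unit. Fix a generic $d$. For generic $e\in V$ we obtain
\[
f'_d-e'=\gamma\,\tau^j(f_d-e)
\]
with some $e'\in V$, $\gamma\in\C^*$ and $j\in\mathbb Z$. Only finitely many $j$ can occur, so one value occurs for a Zariski dense set of $e$. Taking linear spans and comparing dimensions, we get
\[
\C f'_d+V=\tau^j(\C f_d+V).
\]
Thus $V\cap\tau^jV$ has codimension at most one in $V$. This is impossible for $j>0$, since $\tau^jV$ meets the span of $1,u\in V$ trivially. By symmetry it is impossible for $j<0$. So $j=0$ and $f'\in\C f+V$.

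Now suppose that $\fB_1(f')\subset\fB_1(f)$. Passing to symbols and using the classical case, we find $f'^+=\gamma f^+$. The operator $f''=f'-\gamma f$ has lower degree than $f$, and $\fB_1(f'')\subset\fB_1(f)$. If $f''\notin V$, the same argument makes $f''^+$ proportional to $f^+$, which is absurd. \hfill$\square$

\head{Remark 1 (Bethe subalgebras).} Let $\kappa=1$, and let $\hat K$ be $K$ with an arbitrary constant last column, that is, a companion matrix. The column determinant of $T(u)-\hat K\tau$, with shifts as in (\ref{m}), belongs to $J$. Write it as $d(u)+\sum_{j=1}^n\tau^jH_j(u)$. The coefficients of $d$ and of the $H_j$ generate the Bethe subalgebra with twist $\hat K$ \cite{NO}. The coefficient $h_j$ of $u^{N(n-j)}$ in $H_j$ is a number. Multiplying on the right by $\tau^{-1}$ shows that this subalgebra is $\fB_1(f)$ for
\[
f=y+\sum_{j=1}^nh_j\,\tau^{j-1}u^{N(n-j)} .
\]
So the Bethe subalgebras of all regular twists occur, up to conjugation, in the lowest degree $N(n-1)$. For $\deg f>N(n-1)$ the generators $I_k(f)$ have larger degrees $\deg f-\deg e_k$. The Poincar\'e series is then different, so no filtered automorphism maps $\fB_1(f)$ to one of these Bethe subalgebras.

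\head{Remark 2 (the Sokolov--Tsiganov hierarchy).} Let $n=2$, and denote the entries $T_{11},T_{12},T_{21}$ by $A,B,C$. Then $m=(\tau-C(u),A(u))$ and $y\equiv-B(u)$. For arbitrary numerical polynomials $a,b,c$ take
\[
f=\tau\,b(u)-y\,c(u)-u^Na(u).
\]
Condition (\ref{main}) says that, for a unique $\mathcal A(u)\in\fA[u]$,
\begin{equation}\label{ST}
A(u)\,\mathcal A(u)+C(u)\,b(u)+B(u)\,c(u)=u^Na(u)+\sum_{k=0}^{N-1}I_ku^k ,
\end{equation}
where the integrals are now numbered by the powers of $u$. For $\hbar=0$ this is the trace condition of \cite{ST}, whose algebra is the quotient of $\fA_0$ by $d_1$ at $\kappa=0$. So the whole hierarchy is quantized by placing the dynamical entry $\mathcal A(u)$ to the right of $A(u)$. No correction terms are needed.

\section{Polynomial deformations of quantum integrable models}

Every solution of (\ref{RTT}) of the form (\ref{T}) is a representation of $\fA$, and Theorem 1 gives commuting operators in it. Independence and maximality were proved for the algebras $\fA_0$ and $\fA_1$; they may fail in a particular representation.

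\subsection{The deformed quantum Toda lattice}

Let $n=2$ and let $a,b,c$ in (\ref{ST}) be linear, $a=a_1u+a_0$ and so on. Denote by $A_k,B_k,C_k$ the coefficients of $u^k$ in $A,B,C$. Then
\begin{gather*}
I_k=A_k\mathcal A_0+a_1A_{k-1}+b_0C_k+b_1C_{k-1}+c_0B_k+c_1B_{k-1},\\
\mathcal A_0=a_0-a_1A_{N-1}-b_1C_{N-1}-c_1B_{N-1}.
\end{gather*}
For the Toda lattice take $\kappa=0$, $p_i=-\hbar\,\partial/\partial q_i$ and
\[
T(u)=L_N\cdots L_1,\qquad L_i=\begin{pmatrix}u-p_i&e^{q_i}\\-e^{-q_i}&0\end{pmatrix}.
\]
The commuting family $I_0,\dots,I_{N-1}$ then contains the second-order operator
\begin{multline*}
I_{N-1}=-a_1\Bigl(\sum_{i\le j}p_ip_j+\sum_{i=1}^{N-1}e^{q_{i+1}-q_i}\Bigr)-a_0\sum_ip_i\\
+(c_0+c_1p_1)\,e^{q_1}-(b_0+b_1p_N)\,e^{-q_N}.
\end{multline*}

\subsection{The deformed $gl_n$ spin chain}

Let $\kappa=1$ and $T(u)=(u+E^N)\cdots(u+E^1)$, where $E^\alpha$ is the matrix of generators of the $\alpha$-th copy of $gl_n$. For $\hbar=1$ this representation in $U(gl_n)^{\otimes N}$ is faithful \cite{BK}, so the integrals stay independent. We have
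\[
T^{(1)}=S=\sum_\alpha E^\alpha,\qquad T^{(2)}=\sum_{\alpha>\beta}E^\alpha E^\beta .
\]
Every $f$ of degree $N(n-1)+1$ gives $n-1$ integrals of degree two.

Take for instance $f=\tau^{n-1}u$, and put $\Sigma_j=\sum_{k=1}^{n-j}S_{k+j,k}$. By (\ref{exp}), the term with $\tau^{n-2}$ is $-\sum_kT_{k+1,k}(u)\tau^{n-2}$ in $m_1$, and it is $T_{1j}(u)\tau^{n-2}$ in $m_{j+1}$. The coefficient of $\tau^{n-1-j}u^{Nj-1}$ in $m_1$ is $-\Sigma_j$. Reduce $f$ by $m_1$ and then by $m_2,\dots,m_n$. The coefficient of $\tau^{n-2}u^{N-1}$ in the remainder is
\[
H=\sum_{\alpha>\beta}\sum_{k=1}^{n-1}(E^\alpha E^\beta)_{k+1,k}-\sum_{j=1}^{n-1}S_{1j}\Sigma_j+(n-2)\hbar\,\Sigma_1 .
\]
This quadratic Hamiltonian belongs to a family of $Nn(n-1)/2$ independent commuting operators. For $n=2$ it quantizes the term proportional to $b_1$ in the deformed spin chain of \cite{ST}. The question raised there, whether such Hamiltonians can be brought to a local form, is not addressed here.

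\end{document}
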